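\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\psl}{\mathrm{PSL}(2,\R)}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}

\title[Two multitwists act ergodically]{Two multitwists act ergodically on
Deroin--Tholozan representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maret's theorem that the mapping class group of a
punctured sphere acts ergodically on the Deroin--Tholozan components of
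relative $\psl$-character varieties. The geometric step is the equality case of
the triangle inequality. The proof shows that a subgroup generated by two
multitwists is already ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Although $\psl$ is not compact, some relative character varieties of a
punctured sphere with values in $\psl$ have a compact component. These
components were found by Deroin and Tholozan \cite{DT19}. Each carries a
symplectic volume that is preserved by the mapping class group, and Maret
\cite{Mar22} proved that this action is ergodic. The purpose of this note is to
derive ergodicity from a simple observation: the two ends of a jointed arm are
farthest apart when the arm is straight, and only then.

\subsection{The result}

Let $\Sigma_n$ be an oriented sphere with $n\geq 3$ punctures, and let
$\Mod(\Sigma_n)$ be its pure mapping class group. Fix a \emph{geometric system
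of generators} $(c_1,\ldots,c_n)$ of $\pi_1(\Sigma_n)$, that is, the usual
positive simple loops around the punctures, with $c_1\cdots c_n=1$. Let
$\alpha\in(0,2\pi)^n$ satisfy $\alpha_1+\cdots+\alpha_n>2\pi(n-1)$. We write $M$
for the Deroin--Tholozan component with peripheral angles $\alpha$, and $\nu$
for its Goldman measure.

\begin{thmx}[Maret]\label{thm:A}
The group $\Mod(\Sigma_n)$ acts ergodically on $(M,\nu)$.
\end{thmx}

For $n=3$ the space $M$ is a point, so from now on $n\geq 4$ and $m:=n-3$.
Consider the simple closed curves
\[
b_i:=(c_1\cdots c_{i+1})^{-1}\quad(1\leq i\leq m),\qquad d:=(c_nc_1)^{-1}.
\]
The $b_i$ form a pants decomposition, and $d$ crosses all of them. Denote by
$\tau_a$ the Dehn twist along a curve $a$. Theorem \ref{thm:A} is contained in
the next statement.

\begin{thmx}\label{thm:B}
The subgroup $\Gamma$ generated by the two elements
$\tau_{b_1}\cdots\tau_{b_m}$ and $\tau_d$ acts ergodically on $(M,\nu)$. For
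$n\geq 5$, it lies in a proper subgroup of $\Mod(\Sigma_n)$ generated by $n-2$
Dehn twists, and also in one generated by $2(n-3)$ Dehn twists.
\end{thmx}

The ergodicity of a proper subgroup generated by $2(n-3)$ twists is Theorem~B
of \cite{Mar22}. To our knowledge, the reduction to $n-2$ twists and to two
generators is new. The proof has two steps.
\begin{enumerate}
\item A $\Gamma$-invariant function is invariant under the torus of twist flows
along the $b_i$, and under the twist flow along $d$.
\item The torus bends an arm in the hyperbolic plane at its $m$ joints, while
the rotation angle of $d$ records the distance between the ends of the arm.
Straightening the arm shows that the vector fields of the torus, together with
the torus translates of the twist vector field of $d$, span the tangent space
wherever the torus acts freely.
\end{enumerate}

\subsection{Character varieties}\label{sec:charvar}

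For $z$ in the hyperbolic plane $\Hyp$, let $R_z(s)\in\psl$ be the
counterclockwise rotation of angle $s$ about $z$. An elliptic element equals
$R_z(s)$ for a unique \emph{centre} $z\in\Hyp$ and a unique \emph{angle}
$s\in(0,2\pi)$. The relative character variety with angles $\alpha$ is the space
of conjugacy classes $[\phi]$ of homomorphisms
$\phi\colon\pi_1(\Sigma_n)\to\psl$ such that each $\phi(c_j)$ is elliptic of
angle $\alpha_j$. The component $M$ consists of the classes with relative Euler
class $n-1$ \cite{DT19}. It carries the Goldman symplectic form $\omega$, and
$\nu$ is the Liouville measure of $\omega$, normalized to have mass one. The
group $\Mod(\Sigma_n)$ acts on $M$ by precomposition and preserves $\omega$.
None of this depends on the numbering of the punctures.

\subsection{Historical remarks}

Goldman \cite{Gol97} proved ergodicity for $\mathrm{SU}(2)$-character varieties.
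Goldman and Xia \cite{GX11} later introduced the strategy that we follow: pass
from Dehn twists to Hamiltonian flows, then show that these flows move in every
direction. They obtain the second point from the fact that traces of simple
curves generate the coordinate ring. The passage from one multitwist to a whole
torus of flows is also known, see Bouilly \cite{Bou20} and Saadi \cite{Saa24}.

The closest work is \cite{Mar22}. There each $b_i$ is paired with a curve $d_i$
of its own, and the zeros of their Poisson bracket are found by a computation
in parabolic group cohomology. One must then construct a set on which enough
brackets are non-zero and prove that it is connected. Our torus translates are
a continuous version of the curves $\tau_{b_i}^k d_i$ used in that paper.
Bouilly, Faraco and Maret \cite{BFM24} classified orbit closures in $M$, and
Bouilly and Maret \cite{BM26} classified invariant measures. Both of these
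deeper results rest on transversality statements proved with the triangle
chains of \cite{Mar21}.

Our arm is the spine of such a triangle chain, and the description of the torus
action by rotations at the joints comes from \cite{DT19,Mar21}. What we add is
the single curve $d$ and the straightening argument. They treat all $m$
directions at once, with no trace ring, no cohomology, no computation of Poisson
brackets and no exceptional set beyond the degenerate torus orbits.

\subsection{Organization of the paper}

Section \ref{sec:prelim} states the one substantial result we quote, the toric
description of $M$ from \cite{DT19}, on which \cite{Mar22} also relies. Section
\ref{sec:skeleton} deduces the theorems from two lemmata, which are proved in
Sections \ref{sec:averaging} and \ref{sec:key}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Deroin--Tholozan representations}

We extend the definition of $b_i$ to $0\leq i\leq m+1$, so that
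\begin{equation}\label{eq:b}
b_i=(c_1\cdots c_{i+1})^{-1}=c_{i+2}\cdots c_n,\qquad
b_0=c_1^{-1},\qquad b_{m+1}=c_n.
\end{equation}
We multiply $\omega$ by a constant so that the flows below have period $2\pi$
rather than $\pi$. This does not change $\nu$.

\begin{thm}[{\cite[Lemma 3.2, Proposition 3.3, Theorem 4 and its
proof]{DT19}}]\label{thm:DT}
The following holds for any geometric system of generators.
\begin{enumerate}
\item For $[\phi]\in M$, every $\phi(b_i)$ is elliptic. Denote its centre by
$B_i$ and its angle by $\beta_i([\phi])$. The functions $\beta_i$ are smooth.
\item For $1\leq i\leq m$, the Hamiltonian flow $\Phi_i^s$ of $\beta_i$ sends
$[\phi]$ to the class of
\begin{equation}\label{eq:flow}
c_j\longmapsto
\begin{cases}
\phi(c_j), & j\leq i+1,\\
R_{B_i}(s)\,\phi(c_j)\,R_{B_i}(-s), & j\geq i+2.
\end{cases}
\end{equation}
\item These flows commute and define an action of $T:=(\R/2\pi\Z)^m$ with
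invariant moment map $\mu:=(\beta_1,\ldots,\beta_m)$. Up to an automorphism of
$T$, the manifold $M$ is equivariantly symplectomorphic to $\CP^m$ with its
standard torus action and a multiple of the Fubini--Study form.
\end{enumerate}
\end{thm}

We write $t\cdot p$ for the action of $t\in T$ on $p\in M$, and we let $\R^m$
act through $T$.

\subsection{Relation to symplectic geometry}

The twist $\tau_{b_i}$ fixes $c_1,\ldots,c_{i+1}$ and conjugates the other
generators by $b_i$. (The choice between left and right twists does not affect
$\Gamma$.) Since $\phi(b_i)$ is the rotation of angle $\beta_i$ about $B_i$,
formula \eqref{eq:flow} gives Goldman's identity
\begin{equation}\label{eq:twist}
\tau_{b_i}\,p=\Phi_i^{\beta_i(p)}(p),\qquad p\in M.
\end{equation}

The tuple $(c_n,c_1,\ldots,c_{n-1})$ is again a geometric system of generators,
and its first pants curve is $d$. Whatever we know about $b_1$ therefore holds
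for $d$. In particular $\phi(d)$ is elliptic, and its angle is a smooth function
$\delta\colon M\to(0,2\pi)$. We denote the Hamiltonian flow of $\delta$ by
$\Psi^s$.

\subsection{Ergodic actions}

A probability preserving action is \emph{ergodic} if every invariant Borel set
has measure $0$ or $1$. By Fourier series, the translation of $(\R/2\pi\Z)^k$
by $x\in\R^k$ is ergodic provided that
\begin{equation}\label{eq:irrational}
\langle \ell,x\rangle\notin 2\pi\Z\quad\text{for all non-zero }\ell\in\Z^k.
\end{equation}

We say that a flow $(\varphi^s)$ on $M$ \emph{preserves} a function $f$ if, for
each $s$, we have $f\circ\varphi^s=f$ almost everywhere. The following standard
fact is the form in which we use the principle of \cite{GX11}.

\begin{lem}\label{lem:constant}
Let $f\colon M\to\R$ be bounded and Borel, and let $U\subset M$ be open and
connected. Suppose that the Hamiltonian vector fields whose flows preserve $f$
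span $T_pM$ for all $p\in U$. Then $f$ is almost everywhere constant on $U$.
\end{lem}

\begin{proof}
If the flow of $X$ preserves $f$, then differentiating at $s=0$ gives $Xf=0$ in
the sense of distributions. Near a point of $U$, some $2m$ such fields form a
frame, so the coordinate vector fields are combinations of them with smooth
coefficients. Hence all first derivatives of the distribution $f$ vanish on the
connected set $U$, and $f$ is constant there.
\end{proof}

\section{The skeleton of the proof}\label{sec:skeleton}

\subsection{The set $M^\circ$}\label{sec:free}

Let $M^\circ\subset M$ be the set of points with trivial stabilizer in $T$. In
$\CP^m$ it is the complement $(\C^*)^m$ of the coordinate hyperplanes. So
$M^\circ$ is open, connected and of full measure.

At $p\in M^\circ$ the Hamiltonian vector fields of $\beta_1,\ldots,\beta_m$ are
independent, so $\mu$ is a submersion at $p$. The kernel of $d\mu_p$ thus has
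dimension $m$. It contains the $m$-dimensional space $T_p(T\cdot p)$, so
\begin{equation}\label{eq:kernel}
\ker d\mu_p=T_p(T\cdot p).
\end{equation}

\subsection{Two lemmata}

\begin{lem}[Averaging Lemma]\label{lem:averaging}
Let $1\leq k\leq m$. A bounded Borel function on $M$ that is invariant under
$\tau_{b_1}\cdots\tau_{b_k}$ is preserved by each of the flows
$\Phi_1,\ldots,\Phi_k$.
\end{lem}

\begin{lem}[Key Lemma]\label{lem:key}
Let $p\in M^\circ$ and $\xi\in\R^m$. If the function
$s\mapsto\delta\big((t+s\xi)\cdot p\big)$ is constant on $\R$ for every $t\in T$,
then $\xi=0$.
\end{lem}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

Let $f$ be the indicator function of a $\Gamma$-invariant Borel set. By Lemma
\ref{lem:averaging} with $k=m$, each element of $T$ preserves $f$ almost
everywhere. By the same lemma with $k=1$, applied to the system
$(c_n,c_1,\ldots,c_{n-1})$, the flow $\Psi$ preserves $f$. For $t\in T$, the
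function $\delta_t(q):=\delta(t\cdot q)$ has Hamiltonian flow
$q\mapsto(-t)\cdot\Psi^s(t\cdot q)$. Consequently the Hamiltonian flows of all
the functions
\[
\beta_1,\ldots,\beta_m\quad\text{and}\quad \delta_t\quad(t\in T)
\]
preserve $f$.

We claim that the differentials of these functions span $T_p^*M$ at every
$p\in M^\circ$. Suppose that they all vanish on $v\in T_pM$. By
\eqref{eq:kernel}, $v$ is the velocity at $s=0$ of a curve
$s\mapsto(s\xi)\cdot p$ with $\xi\in\R^m$. Then
\[
\frac{d}{ds}\Big|_{s=0}\delta\big((t+s\xi)\cdot p\big)=d\delta_t(v)=0
\qquad\text{for all }t\in T.
\]
Replacing $t$ by $t+s_0\xi$ shows that the derivative vanishes at every
$s_0\in\R$ as well. The Key Lemma gives $\xi=0$, so $v=0$ and the claim holds.

Since $\omega$ is non-degenerate, the corresponding Hamiltonian vector fields
span $T_pM$. By Lemma \ref{lem:constant}, $f$ is almost everywhere constant on
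$M^\circ$, and hence on $M$. So $\Gamma$ acts ergodically, and so does every
group containing it. This proves Theorem \ref{thm:A} and the first assertion of
Theorem \ref{thm:B}.

For the second assertion we count generators, as in \cite{Mar22}. The group
$\Mod(\Sigma_n)\times\Z$ is the pure braid group on $n-1$ strands
\cite[\S9.3]{FM12}. The abelianization of $\Mod(\Sigma_n)$ therefore has rank
$\binom{n-1}{2}-1=n(n-3)/2$, which exceeds $2(n-3)$ for $n\geq 5$. Thus the
$n-2$ twists $\tau_{b_1},\ldots,\tau_{b_m},\tau_d$ generate a proper subgroup,
even after any $n-4$ further twists are added. \qed

\section{Proof of the Averaging Lemma}\label{sec:averaging}

Let $f$ be invariant under $\tau:=\tau_{b_1}\cdots\tau_{b_k}$. Let $K\subset T$
be the product of the first $k$ circles, with Haar probability measure $dt$, and
put $h:=(\beta_1,\ldots,\beta_k)$. As $h$ is $T$-invariant, \eqref{eq:twist}
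gives
\[
\tau(t\cdot p)=\big(t+h(p)\big)\cdot p,\qquad t\in K,\ p\in M.
\]
So the function $t\mapsto f(t\cdot p)$ on $K$ is invariant under translation by
$h(p)$.

Condition \eqref{eq:irrational} fails only on countably many hyperplanes, and
$h$ is a submersion on $M^\circ$. Hence $h(p)$ satisfies \eqref{eq:irrational}
for almost every $p$. For such $p$, the function $t\mapsto f(t\cdot p)$ is
almost everywhere equal to its mean $\bar f(p):=\int_K f(t\cdot p)\,dt$. Both
$\bar f$ and $\nu$ are $K$-invariant, so by Fubini's theorem
\[
\int_M|f-\bar f|\,d\nu
=\int_M\int_K\big|f(t\cdot p)-\bar f(p)\big|\,dt\,d\nu(p)=0.
\]
Thus $f$ agrees almost everywhere with the $K$-invariant function $\bar f$. \qed

\section{Proof of the Key Lemma}\label{sec:key}

\subsection{The arm}\label{sec:arm}

The \emph{arm} of $p=[\phi]$ is the broken geodesic with vertices
$B_0,B_1,\ldots,B_{m+1}$. It is well defined up to the action of $\psl$. Its two
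ends are the centres of $\phi(c_1)$ and $\phi(c_n)$. By \eqref{eq:b} and
\eqref{eq:flow}, the flow $\Phi_i^s$ fixes $B_0,\ldots,B_i$ and rotates
$B_i,\ldots,B_{m+1}$ about $B_i$ by the angle $s$.

If $p\in M^\circ$, then every link of the arm has positive length. The argument
is adapted from \cite[\S5.3]{Mar22}. Formula \eqref{eq:flow} also makes sense
for $i=0$ and $i=m+1$, where it does not change the conjugacy class of $\phi$.
Suppose that $B_{i-1}=B_i$ with $1\leq i\leq m+1$. Then
$\phi(c_{i+1})=\phi(b_{i-1})\phi(b_i)^{-1}$ fixes this point, so it commutes
with the rotations about it. By \eqref{eq:flow},
$\Phi_{i-1}^s(p)=\Phi_i^s(p)$ for all $s$. At least one of $i-1$ and $i$ lies in
$\{1,\ldots,m\}$, so a circle in $T$ fixes $p$, and $p\notin M^\circ$.

On $M^\circ$ we can therefore define the oriented angle $\gamma_i\in\R/2\pi\Z$
at the joint $B_i$, measured from the link $B_iB_{i-1}$ to the link
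$B_iB_{i+1}$. The torus preserves the lengths of the links, and
$\gamma:=(\gamma_1,\ldots,\gamma_m)$ satisfies
\begin{equation}\label{eq:bend}
\gamma(t\cdot p)=\gamma(p)+t.
\end{equation}

\subsection{The distance between the ends}

Let $r:=\dist(B_0,B_{m+1})$. Conjugate $\phi$ so that $B_0=\sqrt{-1}$ and
$B_{m+1}=e^r\sqrt{-1}$ in the upper half-plane. With $x_j:=\cos(\alpha_j/2)$ and
$y_j:=\sin(\alpha_j/2)>0$, we have
\[
\phi(c_1)=\pm\begin{pmatrix}x_1&y_1\\-y_1&x_1\end{pmatrix},\qquad
\phi(c_n)=\pm\begin{pmatrix}x_n&e^{r}y_n\\-e^{-r}y_n&x_n\end{pmatrix}.
\]
Taking the trace of their product gives
\begin{equation}\label{eq:trace}
|\cos(\delta/2)|=|x_1x_n-y_1y_n\cosh r|.
\end{equation}
A value of $\delta$ thus allows at most two values of $r$. In particular, $r$ is
constant along any continuous path on which $\delta$ is constant.

\subsection{Straightening the arm}

\begin{proof}[Proof of Lemma \ref{lem:key}]
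Let $L$ be the total length of the arm of $p$. On the orbit $T\cdot p$, the
triangle inequality gives $r\leq L$, with equality exactly when the arm is
straight, that is, when $\gamma=(\pi,\ldots,\pi)$. By \eqref{eq:bend}, this
happens at $t\cdot p$ for exactly one $t\in T$. Call it $t_0$.

By hypothesis $\delta$ is constant along the path $s\mapsto(t_0+s\xi)\cdot p$.
Hence so is $r$, and $r=L$ along the whole path. By the uniqueness of $t_0$, we
have $s\xi\in(2\pi\Z)^m$ for all $s\in\R$. Therefore $\xi=0$.
\end{proof}

\begin{rem}
The same proof covers the particular subgroup used in \cite{Mar22}, which is
generated by the twists along the $b_i$ and the $d_i:=(c_{i+1}c_{i+2})^{-1}$,
for $1\leq i\leq m$. Each $d_i$ is the first pants curve of a cyclic shift of
the generators. So in Subsection \ref{sec:proof} we may use the angles of all
the $d_i$ in place of $\delta$, and only the Key Lemma has to be checked again.
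Let $C_j$ be the centre of $\phi(c_j)$, and consider the arm
$C_{i+1},B_i,C_{i+2}$. On $M^\circ$ its two links have positive length, because
$C_{i+1}=B_i$ forces $B_{i-1}=B_i$ and $C_{i+2}=B_i$ forces $B_{i+1}=B_i$. By
\eqref{eq:flow}, an element $t\in T$ bends this arm by $t_i$. The angle of $d_i$
is related to the distance between its ends as in \eqref{eq:trace}.
Straightening it gives $\xi_i=0$, for each $i$.
\end{rem}

\end{document}
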